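\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,xcolor}
\usepackage[margin=1.5in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue!40!black,
citecolor=blue!40!black,urlcolor=blue!40!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hone}{H_0^1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

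\title[Minimal partitions of balls and shells]{On the spectral minimal partitions of balls and spherical shells in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a ball or a spherical shell in $\R^n$, $n\ge2$.
We prove that the partition into three equal wedges is the only spectral minimal $3$-partition of $\Omega$, up to rotation.
More generally, every minimal $k$-partition with energy below the second radial eigenvalue is the cone over a minimal $k$-partition of the sphere.
The proof uses a radial version of Sun's ground-state derivative and a Kato inequality for segregated functions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Omega\subset\R^n$ be a bounded domain, and let $k\ge2$.
A \emph{$k$-partition} of $\Omega$ is a family $(D_1,\ldots,D_k)$ of pairwise disjoint, nonempty, connected open subsets.
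Its \emph{energy} is the largest of the first Dirichlet eigenvalues $\lambda_1(D_i)$, and it is \emph{minimal} if its energy equals
\[
\LL_k(\Omega)=\inf_{(D_1,\ldots,D_k)}\ \max_{i}\lambda_1(D_i).
\]
We identify partitions that agree up to relabeling and sets of zero capacity, and we use the same terms on closed manifolds.
If $\Omega$ is invariant under rotations, its \emph{Y-partition} is the one cut out by the three wedges
\[
\bigl\{x\in\R^n:\ x_1+\mathrm ix_2=te^{\mathrm i\theta},\ t>0,\ \tfrac{2\pi}3(j-1)<\theta<\tfrac{2\pi}3j\bigr\},
\qquad j=1,2,3.
\]

The existence and regularity theory of optimal partitions is due to Conti, Terracini and Verzini \cite{CTV05a,CTV05b}, Caffarelli and Lin \cite{CL07}, and Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT09}.
Minimal partitions are hard to identify unless they are nodal; see the survey \cite{BH17}.
The model problem, which goes back to \cite{HHT09}, was the conjecture that the Y-partition, or Mercedes star, is minimal for the disk.
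Helffer and Hoffmann-Ostenhof \cite{HH10} and Bonnaillie-No\"el and Helffer \cite{BH13} obtained conditional results, and Sundqvist \cite{Sundqvist26} recently proved the conjecture.
Numerical experiments \cite{BB18} suggest that five equal sectors are also minimal for the disk, while six or more are not \cite{BCCM24}.

In higher dimensions, the $3$-partition problem has been solved on the sphere.
Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT10} treated $\Sph^2$.
Ognibene and Velichkov \cite{OV24}, building on Soave and Terracini \cite{ST15}, treated $\Sph^{n-1}$ for every $n$.
These results identify the best \emph{conical} partition of the ball.
They leave open the possibility that a partition with off-center junctions, or with a cell around the origin, has lower energy.
To our knowledge, the minimal $3$-partition of the ball has not been determined in any dimension $n\ge3$.

We determine it in every dimension, and for shells as well.
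From now on,
\begin{equation}\label{eq:domains}
\Omega=\{x\in\R^n:|x|<1\}
\quad\text{or}\quad
\Omega=\{x\in\R^n:\rho<|x|<1\},\quad 0<\rho<1,
\end{equation}
and we put $\rho=0$ in the first case.
We write $j_{\nu,m}$ for the $m$th positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\Omega$ be as in \eqref{eq:domains}.
Up to rotation, the Y-partition is the unique minimal $3$-partition of $\Omega$.
In particular, for the unit ball,
\[
\LL_3(\Omega)=j_{(n+1)/2,\,1}^2.
\]
\end{theorem}

The case of the disk is Sundqvist's theorem, which our proof does not use.
Theorem~\ref{thm:main} follows from a structure theorem for an arbitrary number of cells.
Let $\Lambda$ be the second Dirichlet eigenvalue of $\Omega$ in the class of radial functions.
The \emph{cone} over $\omega\subset\Sph^{n-1}$ is $C(\omega)=\{x\in\Omega\setminus\{0\}:x/|x|\in\omega\}$.

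\begin{theorem}\label{thm:cones}
Let $n,k\ge2$, let $\Omega$ be as in \eqref{eq:domains}, and suppose that $\LL_k(\Omega)<\Lambda$.
Then the minimal $k$-partitions of $\Omega$ are exactly the families $(C(\omega_1),\ldots,C(\omega_k))$, where $(\omega_1,\ldots,\omega_k)$ is a minimal $k$-partition of $\Sph^{n-1}$.
\end{theorem}

\begin{corollary}\label{cor:cases}
The conclusion of Theorem~\ref{thm:cones} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $k\le4$;
\item[(ii)] $\Omega$ is the ball, $n$ is sufficiently large, and $k\le2^{\lfloor n^{1/3}\rfloor}$;
\item[(iii)] $\Omega$ is a planar annulus and $k\le2\sqrt3\,\pi\rho/(1-\rho)$.
\end{enumerate}
In case \textup{(iii)}, the minimal $k$-partitions are the partitions into $k$ equal sectors.
\end{corollary}

Case (iii) gives explicit non-nodal minimal partitions of planar Dirichlet domains for every odd $k$.
Thin annuli with Neumann conditions were studied in \cite{HH13}.

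The analogous question on the flat torus $\T_b=(\R/\Z)\times(\R/b\Z)$ is for which $b$ the partition into $k$ equal vertical strips is minimal.
Helffer and Hoffmann-Ostenhof \cite{HH14} showed that the threshold is $2/k$ for even $k$ and at least $1/k$ for odd $k$.
For odd $k$, Bonnaillie-No\"el and L\'ena \cite{BL17} improved this bound slightly and conjectured that the threshold is $2/\sqrt{k^2-1}$.
By a separate averaging argument, we reach the conjectured value up to a factor $1+O(k^{-2})$.

\begin{theorem}\label{thm:torus}
If $k\ge2$ and $0<b\le2/k$, then $\LL_k(\T_b)=k^2\pi^2$, the energy of the partition into $k$ equal strips.
\end{theorem}

\begin{remark}
We do not settle the range $2/k<b\le2/\sqrt{k^2-1}$ for odd $k$.
Nor do we settle the case of five cells in the disk, since $j_{5/2,1}>j_{0,2}$.
There, Theorem~\ref{thm:cones} gives only $j_{0,2}^2\le\LL_5\le j_{5/2,1}^2$.
\end{remark}

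The idea behind Theorem~\ref{thm:cones} comes from Sun's proof \cite{Sun26} of Payne's nodal property for convex domains.
Sun considers the ground-state derivative $\phi\nabla(u/\phi)$ of an eigenfunction $u$.
It solves the equation of $u$ with an additional potential $-2D^2\log\phi$.
We use only the radial direction, and we adapt the ground state to the energy $\lambda=\LL_k(\Omega)$.
Choose $\sigma>0$ so that $-\Delta+\sigma|x|^{-2}$ has lowest Dirichlet eigenvalue $\lambda$, and let $\phi$ be its ground state.
With $s=\log|x|$ and $\psi(s)=\log\phi$, set
\begin{equation}\label{eq:A}
Au=\phi\,\partial_s(u/\phi)=x\cdot\nabla u-\psi'u.
\end{equation}
Wherever $\Delta u+\lambda u=0$, we have
\begin{equation}\label{eq:intertwining}
\bigl(\Delta+\lambda+2|x|^{-2}\psi''\bigr)Au=0.
\end{equation}

In the radial variable, $A$ is a Darboux--Crum transformation \cite{Crum55}, so it removes the lowest radial mode.
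As a result, \eqref{eq:intertwining} has a positive solution when $\lambda<\Lambda$.
Now let $u_1,\ldots,u_k$ be suitably normalized ground states of the cells of a minimal partition.
In general, no choice of signs makes them into a single eigenfunction.
However, $\sum_i|Au_i|$ does not depend on signs, and we show that it is a subsolution of \eqref{eq:intertwining} across all interfaces and junctions.
Comparison with the positive solution forces it to vanish.
Hence each $u_i/\phi$ is constant along rays, and the cells are cones.

Section~\ref{sec:preliminaries} recalls the facts we need about minimal partitions and proves the Kato inequality.
Section~\ref{sec:derivatives} shows that the radial ground-state derivative vanishes.
The results on balls and shells are deduced in Section~\ref{sec:proof}, and the torus is treated in Section~\ref{sec:torus}.

\bigskip

\textbf{AI disclosure.}
The proofs and the text of this paper were produced by an AI model.

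\section{Preliminaries}\label{sec:preliminaries}

A tuple $U=(u_1,\ldots,u_k)$ of $H^1_{\mathrm{loc}}$ functions is \emph{segregated} if $u_i\ge0$ and $u_iu_j=0$ for $i\ne j$.
For any tuple, we write
\[
\widehat u_i=u_i-\sum_{j\ne i}u_j.
\]
For an open set $G\subset\R^n$, let $\mathcal S_\lambda(G)$ be the class of segregated tuples satisfying
\begin{equation}\label{eq:classS}
(\Delta+\lambda)u_i\ge0,\qquad(\Delta+\lambda)\widehat u_i\le0
\qquad(1\le i\le k)
\end{equation}
as distributions on $G$.

For a measurable set $E\subset\Omega$, let $\widetilde\lambda(E)$ be the infimum of $\norm{\nabla v}_2^2/\norm v_2^2$ over all nonzero $v\in\Hone(\Omega)$ that vanish almost everywhere outside $E$.
Let $\ell_k$ be the infimum of $\max_i\widetilde\lambda(E_i)$ over disjoint measurable sets $E_1,\ldots,E_k\subset\Omega$.
It is attained, by Rellich's theorem, and $\ell_k\le\LL_k(\Omega)$.

We rely on the following known results.

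\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] Let $(E_i)$ attain $\ell_k$, and let $\varphi_i\ge0$ attain $\widetilde\lambda(E_i)$.
Then there are $a_i\ge0$, not all zero, such that $(a_1\varphi_1,\ldots,a_k\varphi_k)\in\mathcal S_{\ell_k}(\Omega)$.
\item[(b)] Let $G$ be connected, $\lambda\ge0$, and $0\ne U\in\mathcal S_\lambda(G)$.
Then $U$ is locally Lipschitz, and $\{U=0\}$ has Lebesgue measure zero.
\item[(c)] For $n\ge2$, the Y-partition is the unique minimal $3$-partition of $\Sph^{n-1}$ up to rotation.
Its energy is $\frac32(n-\frac12)$.
\end{enumerate}
\end{lemma}

Part (a) is \cite[Theorem~3.4]{HHT09}, which holds in every dimension.
For $\lambda=0$, part (b) is contained in \cite{CTV05b} and \cite{TT12}; see the summary in \cite[Section~2]{OV24}.
The case $\lambda>0$ follows because $e^{\sqrt\lambda\,t}U(x)$ belongs to $\mathcal S_0(G\times\R)$.
Part (c) is elementary for $n=2$.
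It is \cite[Theorem~1.1]{HHT10} for $n=3$, and \cite[Corollary~3.6]{OV24} in general.

Parts (a) and (b) combine as follows.

\begin{lemma}\label{lem:stationary}
Minimal $k$-partitions of $\Omega$ exist.
If $(D_i)$ is one of them and $\lambda=\LL_k(\Omega)$, then there are positive first eigenfunctions $u_i\in\Hone(D_i)$ whose zero extensions form an element of $\mathcal S_\lambda(\Omega)$.
\end{lemma}

\begin{proof}
Let $(E_i)$ attain $\ell_k$, and let $U=(a_i\varphi_i)$ be given by Lemma~\ref{lem:known}(a).
If $a_i=0$, then $U=0$ almost everywhere on $E_i$, which has positive measure.
Hence Lemma~\ref{lem:known}(b) shows that every $a_i$ is positive.

On the open set $\{u_i>0\}$ we have $\widehat u_i=u_i$, so \eqref{eq:classS} gives $-\Delta u_i=\ell_ku_i$ there.
The restriction of $u_i$ to a component $D$ of this set belongs to $\Hone(D)$.
Thus $\lambda_1(D)=\ell_k$ and $\widetilde\lambda(E_i)=\ell_k$.
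Choosing one component for each $i$, we see that $\LL_k(\Omega)=\ell_k$ and that this value is attained.

Now let $(D_i)$ be any minimal partition.
Since $\widetilde\lambda(D_i)\le\lambda_1(D_i)\le\ell_k$, the family $E_i=D_i$ attains $\ell_k$.
By the previous paragraph, $\widetilde\lambda(D_i)=\lambda_1(D_i)=\ell_k$ for every $i$.
We may therefore take $\varphi_i$ to be the first eigenfunction of $D_i$, and the claim follows.
\end{proof}

The next lemma is a Kato inequality for segregated tuples.
It is modeled on the subharmonicity of the distance between two harmonic maps into a tree; see Gromov and Schoen \cite{GS92}.
We use the convention $\sgn0=0$.

\begin{lemma}\label{lem:kato}
Let $(f_i)$ and $(f_i^*)$ be locally Lipschitz segregated tuples on a Riemannian manifold $M$.
Let $p_i,p_i^*\in L^\infty_{\mathrm{loc}}(M)$ vanish almost everywhere on $\{f_i=0\}$ and $\{f_i^*=0\}$, respectively.
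Suppose that, for every $i$,
\[
\Delta_Mf_i\ge p_i,\qquad\Delta_M\widehat f_i\le\widehat p_i,\qquad
\Delta_Mf_i^*\ge p_i^*,\qquad\Delta_M\widehat f_i^{\,*}\le\widehat p_i^{\,*}.
\]
Then $d=\sum_i|f_i-f_i^*|$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:kato}
\Delta_Md\ge K:=\sum_i\sgn(f_i-f_i^*)\,(p_i-p_i^*).
\end{equation}
\end{lemma}

\begin{proof}
Consider a point where $d>0$.
The statement is symmetric in the two tuples, so we may assume that $f_i>f_i^*$ near this point for some $i$.
In that neighborhood $f_j=0$ and $p_j=0$ for all $j\ne i$, and hence
\[
d=f_i-\widehat f_i^{\,*},\qquad K=p_i-\widehat p_i^{\,*}.
\]
This proves \eqref{eq:kato} on the open set $\{d>0\}$.

Let $0\le\eta\in C_c^\infty(M)$, and put $\zeta_\eps(t)=\min\{1,(t-\eps)^+/\eps\}$.
The Lipschitz function $\eta\,\zeta_\eps(d)$ has compact support in $\{d>0\}$.
Using it as a test function gives
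\[
-\int_M\zeta_\eps(d)\,\nabla d\cdot\nabla\eta
\ge\int_MK\eta\,\zeta_\eps(d)+\int_M\eta\,\zeta_\eps'(d)|\nabla d|^2
\ge\int_MK\eta\,\zeta_\eps(d).
\]
Both $\nabla d$ and $K$ vanish almost everywhere on $\{d=0\}$.
Letting $\eps\downarrow0$, we obtain \eqref{eq:kato} on $M$.
\end{proof}

We close this section with separation of variables.
For $\gamma\ge0$, let $\mu(\gamma)$ be the lowest Dirichlet eigenvalue of
\[
-\Delta+\frac{\gamma(\gamma+n-2)}{|x|^2}
\]
on $\Omega$, and let $\phi_\gamma>0$ be its ground state, which is radial.
For the ball,
\begin{equation}\label{eq:bessel}
\mu(\gamma)=j_{\gamma+n/2-1,\,1}^2,\qquad
\phi_\gamma=r^{1-n/2}J_{\gamma+n/2-1}\bigl(\sqrt{\mu(\gamma)}\,r\bigr),\qquad
\Lambda=j_{n/2-1,\,2}^2,
\end{equation}
where $r=|x|$.
For both the ball and the shell, $\mu$ is a continuous increasing bijection from $[0,\infty)$ onto $[\lambda_1(\Omega),\infty)$.
If $\omega\subset\Sph^{n-1}$ is a domain and $\gamma>0$, then
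\begin{equation}\label{eq:cone-eigenvalue}
\lambda_1(\omega)=\gamma(\gamma+n-2)
\quad\Longrightarrow\quad
\lambda_1(C(\omega))=\mu(\gamma).
\end{equation}
Indeed, the product of $\phi_\gamma$ with the ground state of $\omega$ is a positive Dirichlet eigenfunction of $C(\omega)$.

\section{Radial ground-state derivatives}\label{sec:derivatives}

Throughout this section, $\lambda>\lambda_1(\Omega)$ is fixed.
Define $\gamma>0$ by $\mu(\gamma)=\lambda$, and set
\[
\sigma=\gamma(\gamma+n-2),\qquad\phi=\phi_\gamma,\qquad\psi=\log\phi.
\]
Using $s=\log|x|$, we identify $\Omega\setminus\{0\}$ with $M=I\times\Sph^{n-1}$, where $I=(\log\rho,0)$ and $\log0=-\infty$.
We give $M$ the product metric.
In this section, primes denote derivatives in $s$.
We have
\[
|x|^2(\Delta+\lambda)=\Delta_M+(n-2)\partial_s+\lambda e^{2s},
\qquad
\phi''+(n-2)\phi'+\lambda e^{2s}\phi=\sigma\phi.
\]
Consequently,
\begin{equation}\label{eq:conjugation}
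|x|^2(\Delta+\lambda)(\phi f)=\phi\,Lf,
\qquad
L=\Delta_M+\beta\,\partial_s+\sigma,
\qquad
\beta=n-2+2\psi'.
\end{equation}
Since $\beta$ is the only coefficient of $L$ that depends on $s$,
\begin{equation}\label{eq:commutator}
\partial_s(Lf)=(L+\beta')\,\partial_sf.
\end{equation}
Together, \eqref{eq:conjugation} and \eqref{eq:commutator} prove \eqref{eq:intertwining}.

We first extend \eqref{eq:commutator}, as an inequality, to the class $\mathcal S_\lambda(\Omega)$.
We use difference quotients, so that nothing needs to be known about the junctions.

\begin{lemma}\label{lem:subsolution}
Let $U\in\mathcal S_\lambda(\Omega)$, and put
\[
f_i=\frac{u_i}\phi,\qquad q=\sum_i|\partial_sf_i|=\frac1\phi\sum_i|Au_i|.
\]
Then $(L+\beta')q\ge0$ in the sense of distributions on $M$.
\end{lemma}

\begin{proof}
The functions $f_i$ are locally Lipschitz on $M$.
By \eqref{eq:classS} and \eqref{eq:conjugation},
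\[
\Delta_Mf_i\ge p_i,\qquad\Delta_M\widehat f_i\le\widehat p_i,
\qquad\text{where }p_i=-\beta\,\partial_sf_i-\sigma f_i.
\]
Each $p_i$ vanishes almost everywhere on $\{f_i=0\}$.
For small $t>0$, let a superscript $t$ denote the translation $s\mapsto s+t$, and set $d_t=\sum_i|f_i^t-f_i|$.
We apply Lemma~\ref{lem:kato} to $(f_i^t)$ and $(f_i)$ on their common domain.
Since $\partial_sd_t=\sum_i\sgn(f_i^t-f_i)\,\partial_s(f_i^t-f_i)$ almost everywhere, the result is
\begin{equation}\label{eq:difference}
L\Bigl(\frac{d_t}t\Bigr)+\frac{\beta^t-\beta}t\sum_i\sgn(f_i^t-f_i)\,\partial_sf_i^t\ge0.
\end{equation}

Let $t\downarrow0$.
The quotients $(f_i^t-f_i)/t$ are locally bounded and converge almost everywhere to $\partial_sf_i$.
By dominated convergence,
\[
\frac{d_t}t\longrightarrow q,
\qquad
\sum_i\sgn(f_i^t-f_i)\,\partial_sf_i\longrightarrow q
\qquad\text{in }L^1_{\mathrm{loc}}(M).
\]
In addition, $\partial_sf_i^t\to\partial_sf_i$ in $L^1_{\mathrm{loc}}(M)$, and $(\beta^t-\beta)/t\to\beta'$ locally uniformly.
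Thus the left-hand side of \eqref{eq:difference} converges to $(L+\beta')q$ as a distribution.
\end{proof}

The assumption $\lambda<\Lambda$ is needed only for the following comparison function.

\begin{lemma}\label{lem:barrier}
If $\lambda<\Lambda$, then there is a smooth function $h>0$ on $I$ such that
\[
(L+\beta')(h/\phi)=0,
\]
and $h\ge c/\dist(\cdot,\partial\Omega)$ near $\partial\Omega$ for some $c>0$.
If $\Omega$ is the ball, then also $h(s)\to\gamma$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
We claim that there are a radial solution $z$ of $\Delta z+\lambda z=0$ and a radius $r_*\in(\rho,1)$ such that
\begin{equation}\label{eq:one-zero}
z>0\ \text{ for }\rho\le|x|<r_*,\qquad z<0\ \text{ for }r_*<|x|\le1.
\end{equation}
For the ball, take the multiple of $r^{1-n/2}J_{n/2-1}(\sqrt\lambda\,r)$ that equals $1$ at the origin.
It satisfies \eqref{eq:one-zero} because $j_{n/2-1,1}<\sqrt\lambda<j_{n/2-1,2}$.
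For the shell, let $r_*$ be the interior zero of the second radial eigenfunction, and let $z$ vanish at $r_*$ with negative derivative.
The shells $\{\rho<|x|<r_*\}$ and $\{r_*<|x|<1\}$ both have first eigenvalue $\Lambda>\lambda$.
By domain monotonicity, $z$ has no other zero in $[\rho,1]$, and the claim follows.

Set
\[
h=-Az=\frac{e^{-(n-2)s}\,W}\phi,
\qquad
W=e^{(n-2)s}(\phi'z-\phi z').
\]
Since $L(z/\phi)=0$ and $h/\phi=-(z/\phi)'$, the equation for $h$ follows from \eqref{eq:commutator}.
The equations for $\phi$ and $z$ give
\[
W'=\sigma e^{(n-2)s}\phi z.
\]
By \eqref{eq:one-zero}, $W$ increases for $s<\log r_*$ and decreases for $s>\log r_*$.
At $s=0$ we have $\phi=0$, $\phi'<0$ and $z<0$, so $W>0$ there.
For the shell, at $s=\log\rho$ we have $\phi=0$, $\phi'>0$ and $z>0$, so $W>0$ there too.
For the ball, \eqref{eq:bessel} shows that $\phi\to0$, $\psi'\to\gamma$, $z\to1$ and $z'\to0$ as $s\to-\infty$.
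Hence $W\to0$ and $h\to\gamma$.

In both cases $W>0$ on $I$.
Finally, $W$ is positive on $\partial\Omega$ while $\phi$ vanishes there to first order, which gives the lower bound for $h$.
\end{proof}

Comparing the subsolution with $h$ yields a rigidity statement for all solutions of \eqref{eq:classS}, whether or not they come from minimal partitions.

\begin{proposition}\label{prop:rigidity}
Let $\lambda_1(\Omega)<\lambda<\Lambda$, and let $U\in\mathcal S_\lambda(\Omega)$ with $u_i\in\Hone(\Omega)$ for every $i$.
Then there are Lipschitz functions $g_i\ge0$ on $\Sph^{n-1}$ such that
\[
u_i(x)=\phi(x)\,g_i(x/|x|),
\qquad
-\Delta_{\Sph^{n-1}}g_i=\sigma g_i\quad\text{in }\{g_i>0\}.
\]
\end{proposition}

\begin{proof}
Let $q$ and $h$ be as in Lemmas~\ref{lem:subsolution} and~\ref{lem:barrier}.
Put
\[
m(s)=\int_{\Sph^{n-1}}q(s,\cdot),
\qquad\chi=\frac h\phi,
\qquad y=\frac m\chi=\frac1h\int_{\Sph^{n-1}}\sum_i|Au_i|\ge0.
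\]
Testing the inequality of Lemma~\ref{lem:subsolution} with functions of $s$ alone, we find
\[
m''+\beta m'+(\sigma+\beta')m\ge0\quad\text{on }I.
\]
The function $\chi$ satisfies the corresponding equality.
The weight $P=e^{(n-2)s}h^2$ satisfies $P'/P=\beta+2\chi'/\chi$, and therefore
\[
(Py')'=\frac P\chi\bigl(m''+\beta m'+(\sigma+\beta')m\bigr)\ge0
\]
in the sense of distributions.
After a change on a null set, $y$ is thus a convex function of the variable $\tau=\int ds/P$.

Near $\partial\Omega$ we have $|\psi'|\le C/\dist(\cdot,\partial\Omega)$.
By \eqref{eq:A} and Hardy's inequality, each $Au_i$ is square integrable there.
So $hy$ is square integrable near each finite endpoint of $I$, whereas $h$ is not.
It follows that
\begin{equation}\label{eq:liminf}
\liminf y=0\quad\text{at each finite endpoint of }I.
\end{equation}
For the shell, \eqref{eq:liminf} and convexity give $y=0$.

For the ball, $U$ is Lipschitz near the origin, and both $\psi'$ and $h$ tend to $\gamma>0$ as $s\to-\infty$.
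Hence $y$ and $P$ are bounded as $s\to-\infty$, and in particular $\tau\to-\infty$.
A convex function that is bounded near $-\infty$ is nondecreasing.
By \eqref{eq:liminf}, we again get $y=0$.

Thus $q=0$ almost everywhere, so each $u_i/\phi$ is a function $g_i$ on $\Sph^{n-1}$.
Where $g_i>0$, \eqref{eq:classS} gives $(\Delta+\lambda)u_i=0$.
By \eqref{eq:conjugation}, this is the stated equation for $g_i$.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cones}}{Proofs of the main theorems}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Define $\gamma_k>0$ by $\LL_k(\Sph^{n-1})=\gamma_k(\gamma_k+n-2)$, and let $\lambda=\LL_k(\Omega)$.
Conical competitors and \eqref{eq:cone-eigenvalue} give $\lambda\le\mu(\gamma_k)$.
The min-max principle gives $\lambda\ge\lambda_2(\Omega)>\lambda_1(\Omega)$.
Hence $\lambda=\mu(\gamma)$ for some $\gamma\in(0,\gamma_k]$.

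Let $(D_i)$ be a minimal partition, and let $U\in\mathcal S_\lambda(\Omega)$ be given by Lemma~\ref{lem:stationary}.
Since $\lambda<\Lambda$, Proposition~\ref{prop:rigidity} shows that $u_i=\phi_\gamma g_i$.
In the ball, this implies $U(0)=0$.
The set $D_i$ is connected and $u_i>0$ on it, so $D_i\subset C(\omega_i)$ for some component $\omega_i$ of $\{g_i>0\}$.
The continuous function $u_i$ belongs to $\Hone(D_i)$, so it vanishes quasi-everywhere outside $D_i$.
Therefore $C(\omega_i)\setminus D_i$ has zero capacity.

The sets $\omega_i$ are disjoint, and $g_i$ restricts to a positive Dirichlet eigenfunction of $\omega_i$ with eigenvalue $\gamma(\gamma+n-2)$.
So $(\omega_i)$ is a $k$-partition of $\Sph^{n-1}$ with this energy, which forces $\gamma\ge\gamma_k$.
We conclude that $\gamma=\gamma_k$, that $(\omega_i)$ is minimal, and that
\begin{equation}\label{eq:value}
\LL_k(\Omega)=\mu(\gamma_k).
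\end{equation}
Conversely, by \eqref{eq:cone-eigenvalue} and \eqref{eq:value}, the cones over any minimal $k$-partition of $\Sph^{n-1}$ form a minimal $k$-partition of $\Omega$.
\end{proof}

To apply Theorem~\ref{thm:cones} with three cells, we need an upper bound for the energy.

\begin{lemma}\label{lem:threshold}
For every $\Omega$ as in \eqref{eq:domains}, we have $\LL_4(\Omega)<\Lambda$.
\end{lemma}

\begin{proof}
Let $Z(r)$ be the second radial eigenfunction, positive on $(\rho,r_*)$ and negative on $(r_*,1)$.
The function $\partial_{x_1}\partial_{x_2}Z$ solves $\Delta v+\Lambda v=0$, and
\[
\partial_{x_1}\partial_{x_2}Z=\frac{x_1x_2}{r^2}\,Y(r),
\qquad
Y=Z_{rr}-\frac{Z_r}r=-\frac nrZ_r-\Lambda Z.
\]
The signs of $Z_r$ at the zeros of $Z$ give $Y(r_*)>0$ and $Y(1)<0$.
For the shell, they also give $Y(\rho)<0$.
Let $(r_1,r_2)$ be the component of $\{Y>0\}\cap(\rho,1)$ that contains $r_*$.
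Then $r_2<1$ and $Y(r_2)=0$, and either $Y(r_1)=0$ or $r_1=0$.
Hence $\partial_{x_1}\partial_{x_2}Z$ is a positive Dirichlet eigenfunction of
\[
\{r_1<|x|<r_2,\ x_1>0,\ x_2>0\}.
\]
Strict domain monotonicity gives $\lambda_1(\Omega\cap\{x_1>0,\ x_2>0\})<\Lambda$.
The four components of $\Omega\setminus\{x_1x_2=0\}$ therefore form a partition with energy below $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:threshold}, $\LL_3(\Omega)\le\LL_4(\Omega)<\Lambda$.
Theorem~\ref{thm:cones} and Lemma~\ref{lem:known}(c) show that the minimal $3$-partitions of $\Omega$ are the rotations of the Y-partition.
Since $\gamma_3=3/2$, the value for the ball follows from \eqref{eq:value} and \eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
In each case, we check that $\LL_k(\Omega)<\Lambda$.
Case (i) follows from Lemma~\ref{lem:threshold}.

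For (ii), put $m=\lfloor n^{1/3}\rfloor$ and $\alpha=n/2-1$.
The spherical harmonic $x_1\cdots x_m$ has $2^m$ nodal domains, so $\LL_k(\Omega)\le\mu(m)=j_{\alpha+m,1}^2$.
As $\nu\to\infty$,
\[
j_{\nu,l}=\nu+c_l\,\nu^{1/3}+O(\nu^{-1/3}),
\qquad c_1=1.855\ldots,\quad c_2=3.244\ldots;
\]
see \cite[Section~10.21]{NIST}.
Hence
\[
j_{\alpha,2}-j_{\alpha+m,1}=\bigl(2^{-1/3}(c_2-c_1)-1+o(1)\bigr)n^{1/3}.
\]
This is positive for large $n$, because $2^{-1/3}(c_2-c_1)>1.1$.

For (iii), multiplication by $\sqrt r$ turns the radial operator with parameter $\gamma$ into $-\partial_r^2+(\gamma^2-\frac14)r^{-2}$ on $(\rho,1)$.
By the min-max principle,
\[
\LL_k(\Omega)\le\mu(k/2)<\frac{\pi^2}{(1-\rho)^2}+\frac{k^2-1}{4\rho^2},
\qquad
\Lambda>\frac{4\pi^2}{(1-\rho)^2}-\frac1{4\rho^2}.
\]
Thus $\LL_k(\Omega)<\Lambda$ whenever $k^2\le12\pi^2\rho^2/(1-\rho)^2$.
Finally, the minimal $k$-partitions of the circle consist of $k$ equal arcs.
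\end{proof}

\begin{remark}
The threshold $\Lambda$ is sharp for planar annuli and even $k$.
The $k$ equal sectors are then the nodal domains of an eigenfunction with eigenvalue $\mu(k/2)$.
By \cite{HHT09}, they can be minimal only if $\mu(k/2)=\lambda_k(\Omega)$.
The values $\mu(0),\ldots,\mu(k/2-1)$ account for $k-1$ eigenvalues.
So if $\Lambda<\mu(k/2)$, then $\lambda_k(\Omega)<\mu(k/2)$, and no minimal $k$-partition is conical.
\end{remark}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:torus}}{Proof of the theorem on the torus}}\label{sec:torus}

On the torus, the vertical variable plays the role of the radial one.
The ground state in that variable is constant, and the threshold $\Lambda$ becomes $4\pi^2/b^2$.
Here we can argue directly, by replacing a segregated tuple with its barycenter on each vertical circle.
We use the fact that Poincar\'e inequalities pass to maps into trees with the same constant; see Izeki and Nayatani \cite{IN05}.
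The case we need is proved below.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $\lambda=k^2\pi^2\le4\pi^2/b^2$.
The strips give $\LL_k(\T_b)\le\lambda$.
Assume that some partition $(D_i)$ has energy below $\lambda$, and let $v_i\ge0$ be the ground states of its cells, extended by zero.
Write $(x,y)$ for points of $\T_b$ and $\avg{\cdot}$ for the average in $y$.
For $a$ in the simplex $\Sigma=\{a\in[0,1]^k:\sum_ia_i=1\}$, set
\[
u_i=a_iv_i,\qquad m_i=\avg{u_i},\qquad g_i=(\widehat m_i)^+\in H^1(\R/\Z).
\]
The tuple $(g_i)$ is segregated, since $\widehat m_i+\widehat m_j\le0$ for $i\ne j$.
At almost every point, at most one component of a segregated tuple has nonzero gradient.
Therefore, for almost every $x$,
\begin{equation}\label{eq:horizontal}
\sum_i(g_i')^2\le\Bigl(\sum_i|m_i'|\Bigr)^2
\le\Bigl\langle\sum_i|\partial_xu_i|\Bigr\rangle^2
\le\sum_i\avg{(\partial_xu_i)^2}.
\end{equation}

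For each $x$ there are complex numbers $e_i$ of modulus one such that
\[
\Bigl|\sum_ie_im_i(x)\Bigr|^2=\sum_ig_i(x)^2.
\]
Indeed, if some $g_i(x)$ is positive, take $e_i=1$ and $e_j=-1$ for $j\ne i$.
Otherwise no $m_i(x)$ exceeds the sum of the others, so these numbers are the side lengths of a closed planar polygon, possibly degenerate.
Wirtinger's inequality for $y\mapsto\sum_ie_iu_i(x,y)$ gives, for almost every $x$,
\begin{equation}\label{eq:vertical}
\sum_i\avg{(\partial_yu_i)^2}\ge\lambda\Bigl(\sum_i\avg{u_i^2}-\sum_ig_i^2\Bigr).
\end{equation}
Combining \eqref{eq:horizontal} with \eqref{eq:vertical} and integrating in $x$, we obtain
\begin{equation}\label{eq:reduced}
\sum_i\int_0^1\bigl((g_i')^2-\lambda g_i^2\bigr)
\le\frac1b\sum_i\int_{\T_b}\bigl(|\nabla u_i|^2-\lambda u_i^2\bigr)<0.
\end{equation}

In particular, the $g_i$ are not all zero, and
\[
a\longmapsto\frac{(\norm{g_1}_2^2,\ldots,\norm{g_k}_2^2)}{\sum_i\norm{g_i}_2^2}
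\]
is a continuous map from $\Sigma$ to itself.
It sends each face into itself, because $a_i=0$ implies $g_i=0$.
Such a map has degree one and is onto.
Choose $a$ so that all the norms $\norm{g_i}_2$ are equal.
Let $l_i>0$ be the measure of $\{g_i>0\}$.
Since $\sum_il_i\le1$, convexity gives $\sum_il_i^{-2}\ge k^3$.
The Dirichlet inequality on each component of $\{g_i>0\}$ now yields
\[
\sum_i\int_0^1(g_i')^2\ge\pi^2\norm{g_1}_2^2\sum_il_i^{-2}
\ge k^3\pi^2\norm{g_1}_2^2=\lambda\sum_i\int_0^1g_i^2.
\]
This is incompatible with \eqref{eq:reduced}, so $\LL_k(\T_b)=\lambda$.
\end{proof}

\end{document}
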